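# Milnor monodromies of line arrangements that do not come from pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $m=5$ and for every $m\ge7$, we construct a real line arrangement whose first characteristic variety has an isolated point of order $m$ that is not induced by any orbifold pencil. This gives products of linear forms in three variables whose Milnor fibers have arbitrarily large irregularity, Albanese dimension two, and no irrational pencil. The cohomology comes from the symmetric square of a hyperelliptic curve.

## Introduction

Let $f$ be a product of linear forms, possibly with multiplicities. The Steenbrink spectrum of $f$ is determined by the intersection lattice and the multiplicities [BS]. Maxim, Saito and Schürmann [MSS] proved the same for the Hirzebruch–Milnor class of the projective arrangement $X=\{f=0\}$. Both invariants are alternating sums, so they leave open the problem of finding the individual cohomology groups of the Milnor fiber $F=\{f=1\}$.

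For three variables the problem is to understand $H^1(F)$. Its monodromy eigenspaces are groups $H^1(U,L)$, where $U=\mathbf P^2\setminus X$ and $L$ is a rank one local system of finite order. One therefore studies the characteristic variety
$$\mathcal V(U)=\{L\in{\rm Hom}(\pi_1(U),\mathbf C^*)\mid H^1(U,L)\ne0\}.$$

The standard source of such classes is a pencil of curves. Every positive-dimensional component of $\mathcal V(U)$ is pulled back from an orbifold curve [Ara], [ACM], and nets give the lower bounds for Milnor monodromy used by Papadima and Suciu [PS]. For reduced arrangements of non-concurrent lines, Xie, Yu and Zheng [XYZ] recently proved that the eigenvalues on $H^1(F)$ have order at most $5$. With multiplicities, pencils give eigenvalues of any order.

We show that classes which do not come from pencils also occur in unbounded order. For $n\ge3$, set
$$g=\prod_{\zeta^n=1}(x-\zeta y+\zeta^2z),\qquad h=x^n-z^n,\qquad U_n=\mathbf P^2\setminus\{gh=0\}.\tag{0.1}$$
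The factors of $g$ and $h$ define the *sides* and the *axes* of symmetry of a regular $n$-gon. For $\lambda\in\mu_n$, let $L_\lambda$ be the local system on $U_n$ with monodromy $\lambda$ around each side and $\lambda^{-2}$ around each axis.

**Theorem 1.** *We have $\dim H^1(U_n,L_\lambda)=1$ for all $\lambda\in\mu_n\setminus\{1\}$. If the order of $\lambda$ is $5$ or at least $7$, then:*

(i) *A nonzero class in $H^1(U_n,L_\lambda)$ restricts to zero on only finitely many irreducible algebraic curves in $U_n$.*

(ii) *$L_\lambda$ is an isolated point of $\mathcal V(U_n)$. It is not the pull-back, by a nonconstant orbifold morphism, of a point of the characteristic variety of an orbifold curve.*

Let $C$ be the smooth projective model of the affine curve
$$C^\circ:\quad Y^n=\phi(1-\phi).\tag{0.2}$$
It has genus $\lfloor(n-1)/2\rfloor$.

**Theorem 2.** *Let $F$ be the Milnor fiber of $f=gh^{n-2}$, and $\overline F$ a smooth projective compactification. The characteristic polynomial of the monodromy on $H^1(F,\mathbf C)$ is*
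$$(t-1)^{2n-2}(t^n-1).$$
*The Albanese variety of $\overline F$ is isogenous to the Jacobian of $C$. For $n\ge5$ the Albanese image is a surface. If $n\ge5$ is prime, the Albanese variety is simple, and $\overline F$ has no nonconstant map to a curve of positive genus.*

The geometric reason is the following. Let
$$Z=\{(x,y,z)\in\mathbf C^3\mid g=h^2\ne0\}.\tag{0.3}$$
Since $g/h^2$ has degree $-n$, this is a $\mu_n$-covering of $U_n$, and $H^1(Z,\mathbf C)=\bigoplus_\lambda H^1(U_n,L_\lambda)$.

**Proposition 1.** *There is a dominant morphism $Z\to{\rm Sym}^2C^\circ$ of degree $n$. For odd $n$, the surface $Z$ is birational to an étale covering of ${\rm Sym}^2C$.*

In Section 3 we give a combinatorial condition that any arrangement with this behavior must satisfy.

Single examples of classes not coming from pencils were known. Artal [Art] discusses a character of an arrangement that does not come from an orbifold. Artal, Cogolludo and Libgober [ACL] construct a cyclic multiple plane birational to the Jacobian of a genus two curve. These are the closest earlier results, and the case $n=5$ should be compared with them. The new point is an infinite family made of lines only, covering every order $m$ with $[\mathbf Q(\mu_m):\mathbf Q]>2$.

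This falls short of the main open problem. We do not decide whether $b_1(F)$ is combinatorial, and we neither prove nor disprove the conjecture of [PS], which concerns reduced arrangements. The results show that a description of $\mathcal V(U)$, or of $H^1(F)$ in the non-reduced setting of [MSS], cannot consist of pencils together with exceptions of bounded order.

Section 1 collects the known results that are used. Section 2 contains the proofs of Proposition 1 and Theorems 1 and 2. Section 3 concerns arbitrary line arrangements.

## 1. Preliminaries

This section states three known results and describes the arrangement (0.1).

**1.1. Positive-dimensional components.** Let $U$ be a smooth quasi-projective variety, and $W$ a positive-dimensional irreducible component of $\mathcal V(U)$. There is a surjective orbifold morphism $\psi:U\to B$ to an orbifold curve such that $W$ is the pull-back of a component of the characteristic variety of $\pi_1^{\rm orb}(B)$. See [Ara] and [ACM, Thm. 1].

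**1.2. Nonresonance.** Let $L$ be a rank one local system on the complement $U$ of a line arrangement. Suppose that some line has monodromy different from $1$. Suppose also that, at each point of multiplicity at least $3$ on that line, the product of the monodromies of the lines through the point is different from $1$. Then $H^1(U,L)=0$. See [Li], [CDO].

**1.3. The braid arrangement.** Set
$$M=\{(a,b)\in(\mathbf C^*)^2\mid a\ne1,\ b\ne1,\ ab\ne1\}.$$
This is the moduli space of the five distinct points $0,\infty,1,a,b^{-1}$ on $\mathbf P^1$, and it is isomorphic to the complement of the braid arrangement of six lines. Its five forgetful maps to $\mathbf C\setminus\{0,1\}$ are
$$a,\quad b,\quad ab,\quad \phi=\frac{1-a}{1-ab},\quad \phi'=\frac{1-b}{1-ab}.\tag{1.3.1}$$
A nontrivial rank one local system $N$ on $M$ has $\dim H^1(M,N)=1$ if it is pulled back by one of these maps, and $H^1(M,N)=0$ otherwise. See [CS].

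We will use the identities
$$1-\phi=a\phi',\qquad 1-\phi'=b\phi.\tag{1.3.2}$$
They imply $\mathbf C(\phi,\phi')=\mathbf C(a,b)$.

**1.4. The regular polygon.** On the real plane given by $z=\bar x$ and $y=2$, the factors of $g$ define the lines ${\rm Re}(\zeta^{-1}x)=1$, and $h=0$ becomes ${\rm Im}(x^n)=0$. These are the sides and axes of a regular $n$-gon.

Let
$$q:\mathbf P^1\times\mathbf P^1\to\mathbf P^2,\qquad (u,v)\mapsto(1:u+v:uv)$$
be the quotient by the involution $\sigma$ exchanging $u$ and $v$. Then
$$g(1,u+v,uv)=(1-u^n)(1-v^n),\qquad h(1,u+v,uv)=1-u^nv^n.\tag{1.4.1}$$

No three sides are concurrent, by the Vandermonde determinant. Two sides meet at a point $q(u,v)$ with $u,v\in\mu_n$, and this point lies on exactly one axis. The axes meet at $(0:1:0)$, which lies on no side. Hence every point of multiplicity at least $3$ on a side lies on exactly two sides and one axis.

## 2. Proofs of the main assertions

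In this section we construct the classes on the double covering $q$ and show that there are no others.

**2.1. Proof of Proposition 1.** Write a general point of $Z$ as $w(1,u+v,uv)$, and put $a=u^n$, $b=v^n$. By (1.4.1), the equation of $Z$ becomes
$$w^n=\frac{(1-a)(1-b)}{(1-ab)^2}=\phi\phi'.\tag{2.1.1}$$
The right-hand side has a simple zero along $u=1$. So $K=\mathbf C(u,v,w)$ is a field of degree $n$ over $\mathbf C(u,v)$, and of degree $n^3$ over $\mathbf C(a,b)$. Extend $\sigma$ to $K$ by $\sigma(w)=w$. Then $\mathbf C(Z)=K^\sigma$.

Set $Y=uw$ and $Y'=vw$. From (1.3.2) and (2.1.1) we get
$$Y^n=\phi(1-\phi),\qquad Y'^{\,n}=\phi'(1-\phi').$$
Since $\phi,\phi'$ are algebraically independent, this defines an inclusion $\mathbf C(C\times C)\subset K$ under which $\sigma$ exchanges the two factors. The field $\mathbf C(C\times C)$ has degree $n^2$ over $\mathbf C(\phi,\phi')=\mathbf C(a,b)$, so the inclusion has degree $n$. Taking $\sigma$-invariants gives a dominant rational map of degree $n$,
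$$\Phi:Z\dashrightarrow{\rm Sym}^2C^\circ.$$

On $\mathbf P^1\times\mathbf P^1$, the functions $\phi,\phi'$ have poles only along the curves $(uv)^n=1$, which lie outside $q^{-1}(U_n)$. The functions $Y,Y'$ are integral over $\mathbf C[\phi,\phi']$. Thus the pull-back of a regular function on the affine surface ${\rm Sym}^2C^\circ$ has no pole along any curve of $Z$. Since $Z$ is smooth, $\Phi$ is a morphism.

Now let $n$ be odd. The field $K$ is generated over $\mathbf C(C\times C)$ by $u$, and
$$u^n=(1-\phi)/\phi'.$$
The map $\phi:C\to\mathbf P^1$ is totally ramified over $0,1,\infty$. So the divisor of the right-hand side is divisible by $n$, and the normalization $W$ of $C\times C$ in $K$ is an étale covering.

Over a general point of the diagonal we have $Y=Y'$, hence $u=v=\sigma(u)$. The function $u$ separates the points of this fiber. Therefore $\sigma$ fixes the inverse image of the diagonal pointwise, and it has no other fixed points. The étale map $W\to C\times C$ thus preserves stabilizers, so $W/\sigma\to{\rm Sym}^2C$ is étale. This proves Proposition 1.

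**2.2. The differential forms.** For $n/2\le k<n$, consider the form
$$\eta_k=d\phi/Y^k$$
on $C$. At $\phi=0,1$ it has order $n-1-k\ge0$ in the local coordinate $Y$, so it is regular on $C^\circ$. At infinity it is a unit times $\phi^{1-2k/n}\,d\phi/\phi$. Hence it is holomorphic on $C$ for $k>n/2$, and has simple poles at infinity for $k=n/2$.

The sum of the two pull-backs of $\eta_k$ descends to the symmetric square. Pulling back by $\Phi$ gives a closed regular form on $Z$,
$$\omega_k=\frac{d\phi}{Y^k}+\frac{d\phi'}{Y'^{\,k}}.$$
The deck transformation $w\mapsto\zeta w$ multiplies $\omega_k$ by $\zeta^{-k}$. For $k\ne l$ we have
$$\omega_k\wedge\omega_l=\bigl(Y^{-k}Y'^{\,-l}-Y^{-l}Y'^{\,-k}\bigr)\,d\phi\wedge d\phi'\ne0,\tag{2.2.1}$$
because $Y/Y'=u/v$ is not constant.

Let $\overline Z$ be a smooth equivariant projective compactification of $Z$. For $k>n/2$, the form $\omega_k$ is the pull-back of a holomorphic form on ${\rm Sym}^2C$ by a rational map, so it is holomorphic on $\overline Z$. The restriction $H^1(\overline Z)\to H^1(Z)$ is injective. The forms $\omega_k$ and their complex conjugates therefore show that
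$$H^1(U_n,L_\lambda)\ne0\qquad\text{for }\lambda\in\mu_n\setminus\{\pm1\}.$$

The same holds for $\lambda=-1$ when $n$ is even. Indeed,
$$\omega_{n/2}=\frac{\phi}{Y^{n/2}}\,\frac{d\phi}{\phi}+\frac{\phi'}{Y'^{\,n/2}}\,\frac{d\phi'}{\phi'}.$$
Along a divisor over $ab=1$, the functions $\phi,\phi'$ have poles of the same order, and both coefficients are units. There we have $\phi'/\phi=-u^{-n}$, so the second coefficient is $-(uv)^{-n/2}$ times the first. The residue is thus nonzero along the components where $(uv)^{n/2}=-1$, and $\omega_{n/2}$ is not exact.

**2.3. The upper bound.** Fix $\lambda\in\mu_n\setminus\{1\}$. Set $U'=U_n\setminus\{xz=0\}$ and $V=q^{-1}(U')$. Since $\pi_1(U')\to\pi_1(U_n)$ is surjective and $U'=V/\sigma$, we have
$$H^1(U_n,L_\lambda)\subset H^1(U',L_\lambda)=H^1(V,q^*L_\lambda)^\sigma.\tag{2.3.1}$$

The map $r:V\to M$, $(u,v)\mapsto(u^n,v^n)$, is an étale covering with group $\mu_n^2$. For $\alpha,\beta\in\mu_n$, let $N_{\alpha,\beta}$ be the local system on $M$ whose monodromies around $a=0$, $b=0$, $a=1$, $b=1$, $ab=1$ are
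$$\alpha,\quad\beta,\quad\lambda,\quad\lambda,\quad\lambda^{-2}.$$
By (1.4.1) we have $q^*L_\lambda=r^*N_{1,1}$. Hence
$$H^1(V,q^*L_\lambda)=\bigoplus_{\alpha,\beta\in\mu_n}H^1(M,N_{\alpha,\beta}).\tag{2.3.2}$$
The involution $\sigma$ exchanges the two factors of $\mu_n^2$ and preserves $N_{1,1}$. It therefore exchanges the summands $(\alpha,\beta)$ and $(\beta,\alpha)$.

We now apply (1.3). A local system pulled back by $a$, $b$ or $ab$ has trivial monodromy around $a=1$ or $b=1$, so it is not one of the $N_{\alpha,\beta}$. By (1.3.2), a local system pulled back by $\phi$ has monodromies
$$\tau',\quad1,\quad\tau,\quad\tau',\quad(\tau\tau')^{-1},$$
where $\tau,\tau'$ are the monodromies around $0,1$. This gives exactly $(\alpha,\beta)=(\lambda,1)$. In the same way, $\phi'$ gives exactly $(1,\lambda)$.

So (2.3.2) is the sum of two lines exchanged by $\sigma$, and its invariant part has dimension one. Together with (2.2) and (2.3.1), this gives
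$$\dim H^1(U_n,L_\lambda)=1.\tag{2.3.3}$$

**2.4. Proof of Theorem 1.** The first assertion is (2.3.3). Let $\lambda$ have order $m$, where $m=5$ or $m\ge7$. There are at least four primitive $m$-th roots of unity. So we can choose $k\ne l$ in the interval $(n/2,n)$, both of order $m$ in $\mathbf Z/n$.

(i) Let $\Gamma\subset U_n$ be an irreducible curve on which a nonzero class restricts to zero. By (2.3.3), the whole restriction map
$$H^1(U_n,L_\lambda)\to H^1(\Gamma,L_\lambda)$$
vanishes. This map is defined over $\mathbf Q(\lambda)$. By Galois conjugation of the coefficients, it vanishes for every primitive $m$-th root of unity in place of $\lambda$.

Hence the classes of $\omega_k$ and $\omega_l$ vanish on the inverse image of $\Gamma$ in $Z$. Let $\widetilde\Gamma$ be the smooth projective model of one of its components. The group $H^1(\widetilde\Gamma)$ injects into the cohomology of any dense Zariski open subset. So the holomorphic forms induced by $\omega_k,\omega_l$ on $\widetilde\Gamma$ have zero class, and are zero.

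Both forms thus annihilate the tangent lines to the inverse image of $\Gamma$. This curve is therefore contained in the zero divisor of $\omega_k\wedge\omega_l$. By (2.2.1), only finitely many $\Gamma$ are possible.

(ii) Suppose that $L_\lambda=\psi^*\chi$, where $\psi:U_n\to B$ is a nonconstant orbifold morphism and $H^1(\pi_1^{\rm orb}(B),\chi)\ne0$. The image of $\pi_1(U_n)$ in $\pi_1^{\rm orb}(B)$ has finite index, so pull-back is injective on $H^1$. We obtain a nonzero class that vanishes on every component of a general fiber of $\psi$. This contradicts (i). By (1.1), $L_\lambda$ then lies on no positive-dimensional component of $\mathcal V(U_n)$. This proves Theorem 1.

**2.5. Proof of Theorem 2.** The degree of $f$ is $n(n-1)$. Up to replacing $\lambda$ by $\lambda^{-1}$, which does not affect the result, the $\lambda$-eigenspace of $H^1(F)$ is the first cohomology of the local system with monodromy $\lambda$ around the sides and $\lambda^{n-2}$ around the axes. There are three cases.

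- If $\lambda^n\ne1$, then (1.2) applies to any side, since by (1.4) the relevant products all equal $\lambda^n$. The eigenspace is zero.
- If $\lambda^n=1$ and $\lambda\ne1$, the local system is $L_\lambda$, and the eigenspace has dimension $1$.
- If $\lambda=1$, the dimension is $b_1(U_n)=2n-1$.

This gives the characteristic polynomial.

The map $p\mapsto p/h(p)$ is a finite covering $F\to Z$. It is injective on $H^1$, hence bijective by the dimension count above. Taking weight one parts gives
$$H^1(\overline F,\mathbf Q)\cong H^1(\overline Z,\mathbf Q).$$

The invariant part of $H^1(\overline Z)$ is zero, because $\overline Z/\mu_n$ is rational. The $(-1)$-eigenspace is a real Hodge structure of weight one and dimension at most one, so it is also zero. By (2.2) and (2.3.3), the group $H^1(\overline Z,\mathbf C)$ is therefore spanned by the $\omega_k$ with $k>n/2$ and their conjugates. Thus $\Phi$ induces an isomorphism of Hodge structures
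$$H^1(C,\mathbf Q)=H^1({\rm Sym}^2C,\mathbf Q)\xrightarrow{\ \sim\ }H^1(\overline Z,\mathbf Q).$$
This gives the isogeny. For $n\ge5$ there are at least two such $k$, and (2.2.1) shows that the Albanese image is a surface.

Let $n\ge5$ be prime. The Jacobian of $C$ has complex multiplication by $\mathbf Q(\mu_n)$. The eigenvalues on the forms $\eta_k$ show that its CM type is
$$\{1,\dots,(n-1)/2\}\subset(\mathbf Z/n)^*.$$
If multiplication by $c$ preserves this set, then summing its elements gives $(c-1)(n^2-1)/8\equiv0\pmod n$, so $c=1$. The CM type is therefore primitive, and the Jacobian is simple [Sh, §8.2].

A nonconstant map from $\overline F$ to a curve of positive genus would now induce an isogeny of Albanese varieties. All holomorphic $1$-forms would be pulled back from that curve, contradicting (2.2.1). This proves Theorem 2.

**Remarks 2.6.** (i) If $\lambda$ has order $3$, $4$ or $6$, the corresponding part of $H^1(\overline Z,\mathbf Q)$ has rank two and defines a map to an elliptic curve. So Theorem 1 (i) fails for these orders.

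(ii) For $n=5$, consider $g^2h$, a product of fifteen linear forms with multiplicities at most two. Its local system for $\lambda\in\mu_5$ is $L_{\lambda^2}$. So every primitive fifth root of unity is an eigenvalue on its first Milnor cohomology. The conjecture of [PS] excludes this order for reduced arrangements, and [XYZ] leaves it open.

## 3. Arbitrary line arrangements

This section gives a combinatorial condition that is necessary for forms with nonzero exterior product, as in (2.2.1), to exist.

**Notation 3.1.** Let $X=X_1\cup\dots\cup X_d$ be any line arrangement, with complement $U$. Let $L$ be a rank one local system of finite order $m$ on $U$, with nontrivial monodromy around every line. Let $\Sigma$ be the set of points of multiplicity at least $3$ at which the product of the monodromies is $1$. For $c\in\mathbf R^d$, set
$$c_p=\sum_{X_i\ni p}c_i,\qquad Q(c)=\sum_{p\in\Sigma}c_p^2-\Bigl(\sum_ic_i\Bigr)^2.$$

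Let $S$ be the blow-up of $\mathbf P^2$ at all points of multiplicity at least $3$. Let $\pi:\widetilde S\to S$ be the minimal resolution of the $m$-fold cyclic covering defined by $L$. Call a holomorphic $1$-form on $\widetilde S$ *faithful* if the deck group acts on it by a faithful character.

For the local systems of a reduced Milnor fiber, [XYZ] proves that $H^1(U,L)=0$ if $Q$ takes a negative value. Their Hodge index argument also gives information in the semidefinite case.

**Proposition 3.2.** *If two faithful forms $\omega_1,\omega_2$ satisfy $\omega_1\wedge\omega_2\ne0$, then $Q$ is positive definite.*

*Proof.* Suppose that $Q(c)\le0$ for some $c\ne0$. The off-diagonal entries of $Q$ are $0$ or $-1$, so we may replace $c_i$ by $|c_i|$ and assume $c_i\ge0$. On $S$, consider the nonzero effective $\mathbf R$-divisor
$$D=\sum_ic_i\widetilde X_i+\sum_{p\notin\Sigma}c_pE_p,$$
where the $\widetilde X_i$ are the proper transforms and the $E_p$ are the exceptional curves. Then $D^2=-Q(c)\ge0$.

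A component of $\pi^*D$ contracted by $\pi$ is rational, since the normal covering has only cyclic quotient singularities. Every other component is fixed pointwise by a nontrivial inertia group. In both cases a faithful form restricts to zero on the component.

The real $(1,1)$-classes $\gamma_j=[\sqrt{-1}\,\omega_j\wedge\overline\omega_j]$ are nonzero and satisfy
$$\gamma_j^2=0,\qquad\gamma_j\cdot\pi^*D=0.$$
Since $(\pi^*D)^2\ge0$, the Hodge index theorem forces both $\gamma_j$ to be proportional to $\pi^*D$. Hence $\gamma_1\cdot\gamma_2=0$. This number is the squared $L^2$-norm of $\omega_1\wedge\omega_2$, a contradiction. This proves Proposition 3.2.

By (2.2.1), the characters in Theorem 1 (i) and (ii) all lie in the range where $Q$ is positive definite. There the Hodge index argument gives no vanishing, and Theorem 1 shows that pencils do not account for all the cohomology.
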